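\documentclass[12pt]{article}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sF}{\mathsf F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\mathrm{ls}}
\newcommand{\ri}{\mathrm{ri}}
\newcommand{\rt}{\mathrm{root}}
\DeclareMathOperator{\Tr}{Tr}
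\DeclareMathOperator{\perm}{perm}
\allowdisplaybreaks

\begin{document}

\title{All the Gibbs measures\\ of the Gaussian random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Gibbs measures on spatial permutations $(\sX,\sigma)$ of $\R^d$ for the formal Hamiltonian $\sum_{x\in\sX}\|x-\sigma(x)\|^2$ of the free Bose gas, assuming neither translation invariance nor moment bounds. Armend\'ariz, Ferrari and Yuhjtman constructed one Gibbs measure for each density, the Gaussian random permutation. We prove that at fugacity $\lambda=1$, in dimension $d\ge3$, every Gibbs measure is a mixture of theirs. For $\lambda<1$ and $d\ge2$, the extremal Gibbs measures are the superpositions of the Gaussian loop soup with random interlacements tilted by two harmonic functions, one for the past and one for the future. For $d=1$ an integer flux must be fixed as well. No Gibbs measure exists at the other fugacities, and the canonical Gibbs measures are the mixtures over $\lambda$. It follows that there is exactly one translation-invariant extremal Gibbs measure for each density and current. We also identify the thermodynamic limit of the canonical measure in convex domains. It is a Gaussian random permutation, but in a centered cube the excess over the critical density is multiplied by $2^d$.
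\end{abstract}

\section{Introduction}

Feynman \cite{F} described $N$ free bosons in a bounded region $\Lambda\subset\R^d$ by $N$ random points carrying a random permutation $\sigma\in\cS_N$. At temperature $\alpha>0$ their joint law is
\begin{equation}\label{can}
\mu_{\Lambda,N}(dx,\sigma)=\frac1{Z_{\Lambda,N}\,N!}\prod_{i=1}^N p(x_i,x_{\sigma(i)})\,dx_i,\qquad
p(x,y):=\Bigl(\frac\alpha\pi\Bigr)^{d/2}e^{-\alpha\|x-y\|^2}.
\end{equation}
He proposed that condensation corresponds to the appearance of very long cycles, and S\"ut\H{o} \cite{Suto} confirmed this for the free gas. The density at fugacity $\lambda$ and the critical density are
\[
\rho(\lambda):=\Bigl(\frac\alpha\pi\Bigr)^{d/2}\sum_{k\ge1}\frac{\lambda^k}{k^{d/2}},\qquad \rho_c:=\rho(1).
\]
We call $\lambda>0$ \emph{admissible} if $\rho(\lambda)<\infty$, that is, if $\lambda<1$, or if $\lambda=1$ and $d\ge3$.

Armend\'ariz, Ferrari and Yuhjtman \cite{AFY} wrote down the DLR equations of this model, which depend on $\lambda$, and solved them with the \emph{Gaussian random permutation} $\mu_\rho$. For $\rho\le\rho_c$ this is the Gaussian loop soup $\mu^{\ls}_\lambda$ with $\rho(\lambda)=\rho$, a Poisson process of finite loops. For $\rho>\rho_c$ it is the union of $\mu^{\ls}_1$ with an independent Poisson process of doubly infinite trajectories of density $\rho-\rho_c$, a version of the random interlacements of Sznitman \cite{Szn}. Their main theorem states that $\mu_\rho$ is Markov and Gibbs, and that its points form the boson point process of \cite{ST,TI}. This gives one Gibbs measure for each $\lambda<1$, and a half-line of them for $\lambda=1$.

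Here we determine all solutions of these equations. For admissible $\lambda$ let
\[
m:=2\sqrt{\alpha\log(1/\lambda)},\qquad S:=\{\theta\in\R^d:\|\theta\|=m\}.
\]
To $\theta,\eta\in S$ we associate in \S\ref{sri} a measure $Q_{\theta,\eta}$ on trajectories. Its future is a Gaussian walk with drift $\eta/2\alpha$, and its past, read backwards, is one with drift $\theta/2\alpha$. For a finite measure $M$ on $S\times S$, let $\mu_{\lambda,M}$ be the law of the union of the loop soup $\mu^{\ls}_\lambda$ and an independent Poisson process with intensity $\int Q_{\theta,\eta}\,M(d\theta,d\eta)$. Let $\cM_\lambda$ be the set of finite \emph{product} measures on $S\times S$, including zero. In dimension one we also need measures $\mu_{\lambda,u,j}$, obtained by conditioning $\mu_{\lambda,M}$ to have a net number $j$ of trajectories going from $-\infty$ to $+\infty$; see Definition \ref{def1}. Gibbs measures, and canonical Gibbs measures (for which the number of points in a region is part of the boundary condition), are defined in \S\ref{spec}.

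\begin{Theorem}\label{t1}
Let $d\ge1$ and $\alpha>0$.
\begin{itemize}
\item[(a)] There is no Gibbs measure at a fugacity that is not admissible.
\item[(b)] If $d\ge2$ and $\lambda$ is admissible, the Gibbs measures at fugacity $\lambda$ are exactly the mixtures of the measures $\mu_{\lambda,M}$, $M\in\cM_\lambda$. In particular, for $d\ge3$ and $\lambda=1$ they are the mixtures of the Gaussian random permutations $\mu_\rho$, $\rho\ge\rho_c$.
\item[(c)] If $d=1$ and $\lambda<1$, they are exactly the mixtures of the measures $\mu_{\lambda,u,j}$, $u\in[0,\infty)^2$, $j\in\Z$.
\item[(d)] The canonical Gibbs measures are exactly the mixtures of the measures in (b) or (c), for all admissible $\lambda$, and of the point mass at the empty configuration.
\end{itemize}
In each case the mixing measure is unique, so the measures listed are the extremal ones.
\end{Theorem}

The theorem combines Propositions \ref{gibbs}, \ref{resample}, \ref{rankone} and \ref{canonical}. Part (b) shows that at $\lambda=1$ every Gibbs measure is translation invariant. For $\lambda<1$ there is instead non-uniqueness, with infinite cycles, in every dimension. The point marginals of the measures $\mu_{\lambda,M}$ are computed in \S\ref{scorr}.

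The \emph{density} and the \emph{current} of a translation-invariant measure are the means of $\sum_x1$ and $\sum_x(\sigma(x)-x)$, where $x$ runs over the points in a unit cube.

\begin{Corollary}\label{c1}
Let $\rho>0$, and let $j\in\R^d$ if $d\ge2$, or $j\in\Z$ if $d=1$. Exactly one extremal canonical Gibbs measure $\mu^j_\rho$ is translation invariant with density $\rho$ and current $j$, and $\mu^0_\rho=\mu_\rho$. Every translation-invariant canonical Gibbs measure is a mixture of the $\mu^j_\rho$ and the empty configuration.
\end{Corollary}

It is conjectured in \cite{AFY} that \eqref{can} converges to $\mu_\rho$ when $N/|\Lambda|\to\rho$, and that the infinite cycles come from macroscopic ones. Our second theorem shows which Gibbs measure is selected. Convergence means convergence in distribution of the point process $\{(x,\sigma(x))\}$ in $\R^{2d}$, for the vague topology.

\begin{Theorem}\label{t2}
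Let $D\subset\R^d$ be bounded, open and convex, with $0\in D$. Let $\psi$ be the positive $L^2$-normalized principal Dirichlet eigenfunction of the Laplacian in $D$. Let $\Lambda=LD$, with $L\to\infty$ and $N/|\Lambda|\to\rho\in(0,\infty)$. Then $\mu_{\Lambda,N}$ converges to $\mu_{\rho^*}$, where
\[
\rho^*:=\begin{cases}\rho,&\rho\le\rho_c,\\ \rho_c+|D|\,\psi(0)^2\,(\rho-\rho_c),&\rho>\rho_c.\end{cases}
\]
Moreover, for each ball $B$, the mean number of points of $B$ in cycles of length between $k$ and $\varepsilon N$ vanishes when $L\to\infty$ and then $k\to\infty$, $\varepsilon\to0$.
\end{Theorem}

For a centered cube $|D|\psi(0)^2=2^d$. So in cubes the conjectured limit is correct for $\rho\le\rho_c$, while for $\rho>\rho_c$ its density has to be changed.

The profile $\psi^2$ of a Dirichlet condensate is classical for the quantum gas \cite{LP}. K\"onig, Vogel and Zass \cite{KVZ} obtained it for the canonical one-particle density matrix. Theorem \ref{t2} extends this to the law of the whole permutation, for the boundary condition of \eqref{can}. Convergence to a loop soup plus interlacements was first proved by Vogel \cite{V}, on the lattice and for a tiling by boxes with free boundary conditions. For the lengths of the macroscopic cycles see \cite{BU,KVZ,Sun}.

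We know of no earlier classification for this model. Bellot, Dereudre and Ma\"ida \cite{BDM} construct a solution of DLR equations for the superstable Bose gas, and point to the description of all solutions as an open problem. Rafler \cite{R} studied Martin--Dynkin boundaries of the free gas on configurations of finite loops. For permutations of a fixed subset of the line, Biskup and Richthammer \cite{BR} classified the Gibbs measures by an integer flux, and the same invariant appears in part (c). Harmonic functions also describe condensates of the quantum gas; see De Wilde and Seiringer \cite{DS}. Interlacements with a tilted walk appear in \cite{LS}, and their relation to Kuznetsov measures is explained in \cite{DD}.

The proof of Theorem \ref{t1} has three steps. First, the DLR equations allow us to resample the middle part of every trajectory as an independent bridge, much as in Werner's Markov property for loop soups \cite{W}. Second, as the bridges get longer, each one becomes unlikely to visit a given ball, and a reverse martingale shows that the trajectories form a mixture of Poisson processes. This step follows the pattern of the classical characterizations of mixed Poisson processes \cite{NZ,G,L}, and $S$ enters as the Martin boundary of the walk, as in \cite{NS}. Third, invariance under exchanging the futures of two trajectories forces $M$ to be a product.

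We fix the setting in \S\ref{sls} and construct the tilted interlacements in \S\ref{sri}. Theorem \ref{t1} and Corollary \ref{c1} are proved in \S\ref{sgibbs}, and Theorem \ref{t2} in \S\ref{stl}.

\section{Spatial permutations and the Gaussian loop soup}\label{sls}

A \emph{spatial permutation} is a pair $\Gamma=(\sX,\sigma)$, where $\sX\subset\R^d$ is locally finite and $\sigma:\sX\to\sX$ is a bijection. We view $\Gamma$ as the point configuration of its \emph{arrows} $(x,\sigma(x))$, which gives a standard Borel space. We also view it as the collection of its orbits. The finite orbits are \emph{loops}. The infinite ones are \emph{trajectories}, that is, doubly infinite sequences modulo time shift, and $\omega$ denotes the set of trajectories of $\Gamma$. We write $n_\Delta$ for the number of points in $\Delta$, $\WW_\Delta$ for the set of trajectories that meet $\Delta$, and $B_R$ for the ball of radius $R$ centered at $0$. The law of the union of independent samples of $\mu$ and $\mu'$ is $\mu*\mu'$.

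Let $p_k$ be the $k$-step density of $p$. Given $\lambda>0$, put
\[
q:=\lambda p,\qquad q(z_0,\dots,z_k):=\prod_{i=1}^kq(z_{i-1},z_i),\qquad K:=\sum_{k\ge1}\lambda^kp_k .
\]
Let $W^{x,y}$ be the measure $\sum_{k\ge0}q(x,z_1,\dots,z_k,y)\,dz_1\cdots dz_k$ on finite paths from $x$ to $y$. Its mass is $K(x,y)$. Let $K^\Delta(x,y)$ be the mass of the paths with $z_1,\dots,z_k\notin\Delta$. The kernels $K$ and $K^\Delta$ are symmetric, and $\int_\Delta K^\Delta(x,y)\,dy\le1$ if $\lambda\le1$.

\subsection{Specifications}\label{spec}

Let $\Lambda$ be a bounded Borel set of positive volume. The \emph{outer component} $O_\Lambda\Gamma$ consists of the points outside $\Lambda$ and the arrows with both ends outside $\Lambda$. For $N\ge0$ define the finite measure
\begin{equation}\label{ZN}
\cZ_{\Lambda,N}(g\,|\,\Gamma):=\frac1{N!}\int_{\Lambda^N}dx_1\cdots dx_N\sum_{\Gamma'}g(\Gamma')\prod_{(x,y)}p(x,y).
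\end{equation}
The sum is over the $\Gamma'$ with $O_\Lambda\Gamma'=O_\Lambda\Gamma$ whose points in $\Lambda$ are $x_1,\dots,x_N$. The product is over the arrows of $\Gamma'$ with at least one end in $\Lambda$.

\begin{Definition}\rm
A probability measure $\mu$ is \emph{Gibbs at fugacity $\lambda$} if, for every $\Lambda$, the conditional law of $\Gamma$ given $O_\Lambda\Gamma$ is almost surely proportional to $\sum_N\lambda^N\cZ_{\Lambda,N}(\cdot|\Gamma)$. It is \emph{canonical Gibbs} if, for every $\Lambda$, the conditional law given $O_\Lambda\Gamma$ and $n_\Lambda=N$ is almost surely proportional to $\cZ_{\Lambda,N}(\cdot|\Gamma)$.
\end{Definition}

The first specification is that of \cite[\S4.2]{AFY}. The new configuration inside $\Lambda$ depends only on the outer endpoints of the arrows entering and leaving $\Lambda$, so every Gibbs measure is Markov in the sense of \cite{AFY}.

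The \emph{reference measure} in \eqref{ZN} is $\frac1{N!}dx_1\cdots dx_N$ for the points, times counting measure for the arrows. We use it also for finite collections of loops and open paths, and it obeys two rules.
\begin{itemize}
\item[(R1)] It factorizes when the points are divided into two groups, since $\binom Nk\frac1{N!}=\frac1{k!}\frac1{(N-k)!}$.
\item[(R2)] It gives $dz_1\cdots dz_k$ to $k$ points arranged in a path, and $\frac1kdz_1\cdots dz_k$ to $k$ points arranged in a loop.
\end{itemize}
Consequently, a finite Poisson process of loops and paths has a density proportional to the product of the weights of its loops and paths.

\subsection{The loop measure and the Green kernel}

The loop measure $Q^{\ls}_\lambda$ gives weight $\frac1k\,q(z_1,\dots,z_k,z_1)\,dz_1\cdots dz_k$ to the loop $[z_1,\dots,z_k]$. The integral of $n_\Delta$ under it is $\rho(\lambda)|\Delta|$. For admissible $\lambda$, the loop soup $\mu^{\ls}_\lambda$ is the Poisson process with this intensity.

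\begin{Lemma}[Loops meeting a ball]\label{finite}
The loops meeting a ball $\Delta$ have finite $Q^{\ls}_\lambda$-mass if and only if $\lambda$ is admissible.
\end{Lemma}

\begin{proof}
The mass is at most $\rho(\lambda)|\Delta|$. It is at least $|\Delta|\sum_k\lambda^kp_k(0,0)/k$, which is infinite for $\lambda>1$. There remains the case $\lambda=1$, $d\le2$. Let $\Pi$ be the kernel $K^\Delta$ on $\Delta$. It is symmetric, and stochastic by recurrence. Rooting each loop at one of its $n$ visits to $\Delta$, we find that the mass is $\sum_n\frac1n\int_\Delta\Pi^n(x,x)\,dx$. This diverges, because $\Pi^{2n}(x,x)=\int_\Delta\Pi^n(x,y)^2dy\ge1/|\Delta|$.
\end{proof}

For admissible $\lambda$, set $v:=m/2\alpha$ and
\[
\theta_x:=m\,\frac{x}{\|x\|}\in S,\qquad a(x,y):=\frac{K(x,0)\,K(0,y)}{K(x,y)},
\]
with an arbitrary choice of $\theta_0\in S$.

\begin{Lemma}[Green kernel]\label{green}
Let $\lambda$ be admissible.
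\begin{itemize}
\item[(i)] As $\|x\|\to\infty$, $K(x,z)/K(x,0)-e^{\theta_x\cdot z}\to0$ uniformly for $z$ in bounded sets.
\item[(ii)] As $\|x\|\wedge\|y\|\to\infty$, we have $a(x,y)\to0$ if $d\ge2$, and $a(x,y)-v^{-1}\one_{\{xy<0\}}\to0$ if $d=1$.
\end{itemize}
\end{Lemma}

\begin{proof}
We first show that there is $C_0>0$ such that
\begin{equation}\label{asym}
K(0,x)\sim C_0\|x\|^{-\kappa}e^{-m\|x\|},\qquad \kappa:=\begin{cases}d-2,&\lambda=1,\\ (d-1)/2,&\lambda<1.\end{cases}
\end{equation}
For $\lambda=1$, the series $\|x\|^{d-2}K(0,x)$ is a Riemann sum for $(\alpha/\pi)^{d/2}\int_0^\infty t^{-d/2}e^{-\alpha/t}dt$. For $\lambda<1$, put $\ell=\log(1/\lambda)$ and $k_*=\|x\|/v$. Then
\[
K(0,x)=(\alpha/\pi)^{d/2}e^{-m\|x\|}\sum_{k\ge1}k^{-d/2}e^{-\ell(k-k_*)^2/k}.
\]
The terms with $k\notin[k_*/2,2k_*]$ add up to $O(e^{-ck_*})$. The others form a Riemann sum in the variable $(k-k_*)/\sqrt{k_*}$, dominated by a Gaussian. So the series is asymptotic to $(\pi/\ell)^{1/2}k_*^{-(d-1)/2}$. This proves \eqref{asym}, with $C_0=1/v$ when $d=1$.

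Part (i) follows, since $\|x\|-\|x-z\|=z\cdot x/\|x\|+o(1)$. As $K$ is continuous and positive, \eqref{asym} also gives
\[
a(x,y)\le C\Bigl(\frac{1+\|x\|+\|y\|}{\|x\|\,\|y\|}\Bigr)^{\kappa}e^{-m(\|x\|+\|y\|-\|x-y\|)}.
\]
This tends to zero if $d\ge2$, because then $\kappa>0$. It also does if $d=1$ and $xy>0$. If $d=1$ and $xy<0$, then \eqref{asym} gives $a(x,y)\to C_0=1/v$.
\end{proof}

\section{Tilted Gaussian random interlacements}\label{sri}

In this section $\lambda$ is admissible. For $\theta\in S$ we have $\lambda e^{\|\theta\|^2/4\alpha}=1$, so $q(x,y)e^{\theta\cdot(y-x)}$ is a transition density. It defines a transient walk $(X_n)_{n\ge0}$ with Gaussian steps of mean $\theta/2\alpha$, whose law from $x$ we call $P^x_\theta$.

Define a measure $Q^{\rt}_{\theta,\eta}$ on sequences $(X_n)_{n\in\Z}$ as follows. Choose $X_0=x$ with weight $e^{(\theta+\eta)\cdot x}dx$, and then let $(X_{-n})_{n\ge0}$ and $(X_n)_{n\ge0}$ be independent with laws $P^x_\theta$ and $P^x_\eta$. Any $k+1$ consecutive positions have density
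\begin{equation}\label{window}
e^{\theta\cdot z_0}\,q(z_0,\dots,z_k)\,e^{\eta\cdot z_k},
\end{equation}
so $Q^{\rt}_{\theta,\eta}$ is invariant under time shifts.

We pass to trajectories as in \cite{Szn,AFY}. For bounded $\Delta$, restrict $Q^{\rt}_{\theta,\eta}$ to the sequences whose first visit to $\Delta$ is at time $0$, and forget the time origin. This gives a finite measure on $\WW_\Delta$. These measures are consistent: if $\Delta\subset\Delta'$, decompose according to the time between the first visits to $\Delta'$ and to $\Delta$, and shift. They define a measure $Q_{\theta,\eta}$ on trajectories. The same shift shows that summing over all choices of time origin under $Q_{\theta,\eta}$ gives back $Q^{\rt}_{\theta,\eta}$. In particular
\begin{equation}\label{occ}
Q_{\theta,\eta}(n_\Delta)=\int_\Delta e^{(\theta+\eta)\cdot x}\,dx .
\end{equation}

The \emph{$\Delta$-core} of a trajectory in $\WW_\Delta$ is its segment $(z_0,\dots,z_k)$, $k\ge0$, from the first to the last visit to $\Delta$. Put
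\[
e^\Delta_\theta(z):=e^{\theta\cdot z}P^z_\theta(X_n\notin\Delta\text{ for all }n\ge1).
\]
By \eqref{window} and the Markov property, the core has density
\begin{equation}\label{core}
e^\Delta_\theta(z_0)\,q(z_0,\dots,z_k)\,e^\Delta_\eta(z_k),\qquad z_0,z_k\in\Delta,
\end{equation}
under $Q_{\theta,\eta}$. Given the core, the past and the future are independent, with laws $P^{z_0}_\theta$ and $P^{z_k}_\eta$ conditioned to avoid $\Delta$ at positive times. The same description holds for the \emph{extended core}, which has one more point at each end; the constraint is then $z_0,z_k\notin\Delta$ and $z_1,z_{k-1}\in\Delta$.

Decomposing at the first return to $\Delta$ gives
\begin{equation}\label{return}
e^\Delta_\theta(z)=e^{\theta\cdot z}-\int_\Delta K^\Delta(z,z')\,e^{\theta\cdot z'}dz'.
\end{equation}
So $e^\Delta_\theta$ is bounded on $\Delta$ and continuous in $\theta$, uniformly on $\Delta$. The measure $q(z_0,\dots,z_k)\,dz$ on cores has finite mass $|\Delta|+\int_{\Delta^2}K$. Hence $Q_{\theta,\eta}f$ is continuous in $(\theta,\eta)$ for every bounded function $f$ of the core, extended by zero outside $\WW_\Delta$. With \eqref{occ} and compactness we get, for every ball $\Delta$,
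\begin{equation}\label{low}
\inf_{\theta,\eta\in S}Q_{\theta,\eta}(\WW_\Delta)>0 .
\end{equation}

\begin{Definition}[Tilted interlacements]\rm
For a finite measure $M$ on $S\times S$, let $\mu^{\ri}_M$ be the Poisson process with intensity $Q_M:=\int Q_{\theta,\eta}\,M(d\theta,d\eta)$, and let $\mu_{\lambda,M}:=\mu^{\ls}_\lambda*\mu^{\ri}_M$.
\end{Definition}

By \eqref{occ}, $\mu_{\lambda,M}$ is a law on spatial permutations. If $\lambda=1$, then $S=\{0\}$, the measure $M$ is just a number, and $\mu_{1,M}=\mu_{\rho_c+M}$.

The \emph{type} of a trajectory $w$ is the pair
\[
\theta(w):=2\alpha\lim_{n\to\infty}w(-n)/n,\qquad \eta(w):=2\alpha\lim_{n\to\infty}w(n)/n .
\]
It equals $(\theta,\eta)$ almost everywhere under $Q_{\theta,\eta}$. The image of $\one_{\WW_\Delta}Q_M$ under the type map is $Q_{\theta,\eta}(\WW_\Delta)M(d\theta,d\eta)$, so $Q_M$ determines $M$.

\paragraph{Dimension one}
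Here $S=\{-m,m\}$, and we denote its elements by their signs. A trajectory of type $(-,+)$ goes from $-\infty$ to $+\infty$, so its net number of jumps across the origin is one. Under $Q^{\rt}_{-+}$ the point $X_0$ is distributed according to Lebesgue measure, so the integral of this net number is the mean step. Thus $Q_{-+}$ has total mass $v$, and by symmetry so does $Q_{+-}$.

\begin{Definition}[Prescribed flux]\label{def1}\rm
Let $d=1$, $u=(u_-,u_+)\in[0,\infty)^2$ and $k,l\ge0$. Let $\nu_{u,k,l}$ be the law of the independent union of a Poisson process with intensity $u_-Q_{--}+u_+Q_{++}$, of $k$ trajectories with law $Q_{-+}/v$, and of $l$ trajectories with law $Q_{+-}/v$. We call $k-l$ the \emph{flux}. For $j\in\Z$, let
\[
\mu_{\lambda,u,j}:=\mu^{\ls}_\lambda*\sum_{k-l=j}\beta_{u,j}(k,l)\,\nu_{u,k,l},\qquad
\beta_{u,j}(k,l)\propto\frac{(v^2u_-u_+)^{k\wedge l}}{k!\,l!},
\]
where $\beta_{u,j}$ is a probability on $\{k-l=j\}$ and $0^0=1$.
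\end{Definition}

\subsection{Correlations}\label{scorr}

For a product measure $M=\hat\xi\otimes\xi$, put
\[
\hat h(x):=\int e^{\theta\cdot x}\hat\xi(d\theta),\qquad h(x):=\int e^{\eta\cdot x}\xi(d\eta).
\]
These functions are harmonic for $q$, meaning that $\int q(x,y)h(y)\,dy=h(x)$. By Deny's theorem \cite{De} all nonnegative harmonic functions have this form, although we do not use this fact.

For a law $\mu$ and measurable $f_i:\R^{2d}\to[0,\infty)$, define the factorial moments
\[
\mathfrak m_\mu(f_1,\dots,f_n):=\int\mu(d\Gamma)\sum_{x_1,\dots,x_n\in\sX\text{ distinct}}\ \prod_{i=1}^nf_i(x_i,\sigma(x_i)).
\]

\begin{Proposition}[Arrow correlations]\label{corr}
For $\mu=\mu_{\lambda,M}$ with $M=\hat\xi\otimes\xi$,
\begin{equation}\label{mom}
\mathfrak m_\mu(f_1,\dots,f_n)=\sum_{I,\tau}\int\prod_{i=1}^n(qf_i)(x_i,y_i)\prod_{i\in I}(\delta+K)(y_i,x_{\tau(i)})\prod_{i\notin I}h(y_i)\prod_{i\notin\tau(I)}\hat h(x_i)\;dx\,dy .
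\end{equation}
Here $\delta$ is the identity kernel, and the sum is over subsets $I\subset\{1,\dots,n\}$ and injections $\tau:I\to\{1,\dots,n\}$.
\end{Proposition}

\begin{proof}
Group the $n$ marked arrows according to the orbit that contains them. Let $\tau(i)$ be the next marked arrow after the $i$-th on its orbit, and let $I$ be the set of $i$ for which there is one. The cycles of $\tau$ correspond to loops, and its maximal chains to trajectories. By the multivariate Mecke formula \cite[Theorem 4.4]{LaP}, the contribution of $(I,\tau)$ is a product over these groups.

Root each orbit at a marked arrow. For a loop this cancels the factor $1/k$. For a trajectory, \eqref{window} gives a factor $\hat h$ at the start of the chain and a factor $h$ at its end. Summing over the unmarked arrows between two consecutive marked ones gives $\delta+K$.
\end{proof}

Integrating out the $y_i$, we see that the point marginal of $\mu_{\lambda,M}$ has correlation functions
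\[
\sum_{I,\tau}\ \prod_{i\in I}K(x_i,x_{\tau(i)})\prod_{i\notin I}h(x_i)\prod_{i\notin\tau(I)}\hat h(x_i).
\]
Its density at $x$ is $\rho(\lambda)+\hat h(x)h(x)$. The boson point process is the case of constant $h$ and $\hat h$.

\section{Infinite volume Gibbs measures}\label{sgibbs}

\subsection{The Gibbs property}

The next proof extends the argument given for $\mu_\rho$ in \cite{AFY}.

\begin{Proposition}[Gibbs property]\label{gibbs}
Let $\lambda$ be admissible. For $M\in\cM_\lambda$, the measure $\mu_{\lambda,M}$ is Gibbs at fugacity $\lambda$. If $d=1$, so is every $\mu_{\lambda,u,j}$.
\end{Proposition}

\begin{proof}
Let $M=\hat\xi\otimes\xi$ and fix $\Lambda$. Let $\Gamma'$ consist of the loops that meet $\Lambda$ and the extended $\Lambda$-cores of the trajectories. Call the first point of an extended core a source, and its last point a sink. Put $\hat e=\int e^\Lambda_\theta\,\hat\xi(d\theta)$ and $e=\int e^\Lambda_\eta\,\xi(d\eta)$. The process $\Gamma'$ is a finite Poisson process. By \eqref{core}, (R1) and (R2), its density on the set of possible configurations is proportional to
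\begin{equation}\label{prod}
\prod_{\text{arrows }(x,y)}q(x,y)\prod_{\text{sources }s}\hat e(s)\prod_{\text{sinks }t}e(t).
\end{equation}

Let $O'$ be the outer component of $\Gamma'$, with the sources and sinks marked. A collection of loops and paths is a possible value of $\Gamma'$ exactly when two conditions hold: $O'$ contains no loop, and the sources and sinks are distinct points outside $\Lambda$ lying on no arrow of $O'$. These conditions concern only $O'$. Also, $O'$ determines the number $n$ of arrows entering $\Lambda$, and if there are $N$ points in $\Lambda$ then $N+n$ arrows have an end in $\Lambda$. So, by \eqref{prod}, given $O'$ these points and arrows have the law prescribed by $\sum_N\lambda^N\cZ_{\Lambda,N}$.

The rest of $\Gamma$ consists of the orbits that avoid $\Lambda$, the pasts of the sources and the futures of the sinks. Since $M$ is a product, these pasts and futures are independent given $\Gamma'$, and the law of each depends only on its endpoint. So the rest of $\Gamma$ is independent of $\Gamma'$ given $O'$. Together with $O'$ it determines $O_\Lambda\Gamma$. This proves the first claim.

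Now let $d=1$. For $j\ge0$ take
\[
M_{--}=u_-,\qquad M_{++}=u_+,\qquad M_{-+}=1,\qquad M_{+-}=u_-u_+,
\]
and for $j<0$ exchange the last two values. This nonnegative matrix has rank one, so $M\in\cM_\lambda$. Under $\mu_{\lambda,M}$ the numbers $k,l$ of trajectories of types $(-,+)$ and $(+,-)$ are independent Poisson variables with means $vM_{-+}$ and $vM_{+-}$. Hence $\mu_{\lambda,u,j}$ is $\mu_{\lambda,M}$ conditioned on the event $\{k-l=j\}$, which has positive probability. We have
\[
k-l=\sum_{w\in\omega}\bigl(\one_{\{\eta(w)>0\}}-\one_{\{\theta(w)>0\}}\bigr).
\]
A change inside $\Lambda$ only reconnects finitely many pasts with finitely many futures, and does not alter this sum. So the event is determined by $O_\Lambda\Gamma$ for every $\Lambda$, and conditioning on it preserves the Gibbs property.
\end{proof}

\subsection{Resampling}

In this subsection and the next two, $\lambda>0$ and $\mu$ is a probability measure that satisfies the DLR equations at fugacity $\lambda$ for the balls $B_R$, $R\in\N$. Expectation under $\mu$ is denoted by $E$.

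Let $\Delta$ be a ball. A trajectory $w$ is \emph{split} by $\Delta$ if it visits $\Delta$ at least twice. Let $x_w$ and $y_w$ be the positions of its first and last visits. Then $w$ consists of a \emph{head} ending at $x_w$, a \emph{bridge} from $x_w$ to $y_w$, and a \emph{tail} starting at $y_w$. We divide $\Gamma$ into two parts.
\begin{itemize}
\item The \emph{skeleton} consists of the loops that avoid $\Delta$, the trajectories that are not split, the set of heads and the set of tails.
\item The \emph{filling} consists of the loops that meet $\Delta$, the pairing of heads with tails, and the bridges. It has finitely many points.
\end{itemize}
Any choice of loops meeting $\Delta$, of a pairing and of bridges, using new and distinct points, produces a configuration with the same skeleton.

\begin{Proposition}[Resampling]\label{resample}
The fugacity $\lambda$ is admissible. Under $\mu$ the loops have law $\mu^{\ls}_\lambda$ and are independent of $\omega$. Given the skeleton, with heads ending at $x_1,\dots,x_n$ and tails starting at $y_1,\dots,y_n$, the pairing $\tau\in\cS_n$ has probability
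\begin{equation}\label{pair}
\prod_{i=1}^nK(x_i,y_{\tau(i)})\Big/\perm\bigl(K(x_i,y_{i'})\bigr)_{i,i'=1}^n .
\end{equation}
Given the pairing as well, the bridges are independent, and a bridge from $x$ to $y$ has law $\overline W^{x,y}:=W^{x,y}/K(x,y)$.
\end{Proposition}

\begin{proof}
Let $Q'$ be the restriction of $Q^{\ls}_\lambda$ to the loops meeting $\Delta$. Given the skeleton, define a measure on fillings by
\[
\cN:=\Bigl(\sum_{k\ge0}\frac1{k!}(Q')^{\otimes k}\Bigr)\otimes\Bigl(\sum_{\tau\in\cS_n}\bigotimes_{i=1}^nW^{x_i,y_{\tau(i)}}\Bigr).
\]
For $B_R\supset\Delta$, let $A_R$ be the event that the filling lies in $B_R$. On $A_R$ the outer component $O_{B_R}\Gamma$ is a function of the skeleton. Apply the DLR equation in $B_R$, and divide the points of $B_R$ into those of the skeleton and those of the filling. The weight is a product over points and arrows. So by (R1) and (R2), the conditional law of the filling given the skeleton, restricted to $A_R$, is a multiple of $\cN$ restricted to $A_R$.

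The events $A_R$ increase to the whole space. The multiples are therefore positive and equal for all large $R$, and the conditional law is proportional to $\cN$. In particular $\cN$ is finite, so $Q'$ is finite, and $\lambda$ is admissible by Lemma \ref{finite}. Normalizing $\cN$ gives the law of the pairing and the bridges. It also shows that the loops meeting $\Delta$ form a Poisson process with intensity $Q'$, independent of $\omega$. Finally, let $\Delta\uparrow\R^d$.
\end{proof}

This proves Theorem \ref{t1}(a). It remains to find the law of $\omega$.

\subsection{Conditioning at infinity}

Take $\Delta=B_R$. Let $\cG_R$ be the $\sigma$-algebra generated by the trajectories that are not split and by the pairs (head, tail) of those that are. Heads and tails get shorter as $R$ grows, so $\cG_R$ decreases. Put $\cG_\infty:=\bigcap_R\cG_R$. Define the $\cG_R$-measurable finite measure
\[
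M_R:=\sum_{w\text{ split by }B_R}a(x_w,y_w)\,\delta_{(\theta_{x_w},\theta_{y_w})}
\]
on $S\times S$, where $x_w$ and $y_w$ depend on $R$.

\begin{Proposition}[Law given $\cG_\infty$]\label{cox}
The following holds almost surely.
\begin{itemize}
\item[(i)] If $d\ge2$, then $M_R$ converges weakly to a finite measure $M(\omega)$, and the law of $\omega$ given $\cG_\infty$ is $\mu^{\ri}_{M(\omega)}$.
\item[(ii)] If $d=1$, then $((M_R)_{--},(M_R)_{++})$ converges to some $u(\omega)\in[0,\infty)^2$, and the law of $\omega$ given $\cG_\infty$ is $\nu_{u(\omega),k,l}$ for some $\cG_\infty$-measurable $k,l$.
\end{itemize}
The limits $M(\omega)$ and $u(\omega)$ do not change when finitely many trajectories are removed from $\omega$.
\end{Proposition}

\begin{proof}
Fix a centered ball $B$. Let $f$ be a function of the $B$-core with values in $[0,1]$, extended by zero to paths that avoid $B$. Put $F(\omega):=\prod_{w\in\omega}(1-f(w))$.

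\emph{Step 1: one bridge.} Let $x,y\notin B$. Under $\overline W^{x,y}$, the $B$-core has density
\[
K^B(x,z_0)\,q(z_0,\dots,z_k)\,K^B(z_k,y)/K(x,y),\qquad z_0,z_k\in B .
\]
Decomposing a path from $z$ to $x$ at its first return to $B$, we get
\[
\frac{K^B(z,x)}{K(0,x)}=\frac{K(z,x)}{K(0,x)}-\int_BK^B(z,z')\,\frac{K(z',x)}{K(0,x)}\,dz'=e^B_{\theta_x}(z)+o(1)
\]
as $\|x\|\to\infty$, uniformly in $z\in B$. The last equality uses Lemma \ref{green}(i) and \eqref{return}. Compare with \eqref{core}, and recall that $q(z_0,\dots,z_k)\,dz$ has finite mass on cores. This gives
\begin{equation}\label{one}
\overline W^{x,y}f=a(x,y)\bigl(Q_{\theta_x,\theta_y}f+o(1)\bigr)\qquad\text{as }\|x\|\wedge\|y\|\to\infty .
\end{equation}

\emph{Step 2: the endpoints go to infinity.} Let $b_R$ be the distance from the origin to the union of the heads, the tails and the trajectories not split by $B_R$. We claim that $b_R\to\infty$ for every $\omega$. Indeed, only finitely many trajectories meet a given ball $B_t$. Once $B_R$ contains their extended $B_t$-cores, they are all split, and their heads and tails avoid $B_t$. Then $b_R\ge t$.

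On the $\cG_R$-measurable event that $b_R$ exceeds the radius of $B$, only the bridges can meet $B$. Proposition \ref{resample} then gives
\begin{equation}\label{cond}
E[F\,|\,\cG_R]=\prod_{w\text{ split}}\bigl(1-\overline W^{x_w,y_w}f\bigr).
\end{equation}
Moreover, \eqref{one} and Lemma \ref{green}(ii) apply uniformly to all the factors as $R\to\infty$.

\emph{Step 3: the masses $|M_R|$ are bounded.} By the reverse martingale theorem, $E[F|\cG_R]\to E[F|\cG_\infty]$ almost surely. Take $f=\frac12\one_{\WW_B}$. Then $F>0$, so the limit is positive. On the other hand, \eqref{cond}, \eqref{one} and \eqref{low} give $E[F|\cG_R]\le e^{-c|M_R|}$ for large $R$, with $c>0$. Hence $\sup_R|M_R|<\infty$ almost surely.

\emph{Step 4: the limit.} The $B$-cores form a finite point process on a Polish space, and the $\sigma$-algebras they generate increase to that of $\omega$ as $B\uparrow\R^d$. So there is a countable family of functions $F$ as above that determines laws of $\omega$. Let $P_\infty$ be a regular conditional law of $\omega$ given $\cG_\infty$. Fix a configuration for which $|M_R|$ is bounded and \eqref{cond} converges to $P_\infty F$ for all $F$ in the family.

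Let $d\ge2$. By Lemma \ref{green}(ii), $\max_wa(x_w,y_w)\to0$. So \eqref{one} and \eqref{cond} give
\[
E[F\,|\,\cG_R]=\exp\bigl(-Q_{M_R}f+o(1)\bigr).
\]
Recall that $Q_{\theta,\eta}f$ is continuous on the compact set $S\times S$. Thus every weak limit point $M$ of $(M_R)$ satisfies $P_\infty F=e^{-Q_Mf}$ on the family, that is, $P_\infty=\mu^{\ri}_M$. This determines $M$, so $M_R$ converges.

Let $d=1$. Let $k_R$ and $l_R$ count the split trajectories with $x_w<0<y_w$ and with $y_w<0<x_w$. By Lemma \ref{green}(ii), each of these contributes $1/v+o(1)$ to $|M_R|$, so $k_R$ and $l_R$ are bounded. The remaining $a(x_w,y_w)$ tend to zero uniformly. Consider a subsequence along which $((M_R)_{--},(M_R)_{++},k_R,l_R)\to(u_-,u_+,k,l)$. Along it, \eqref{cond} converges to
\[
e^{-u_-Q_{--}f-u_+Q_{++}f}\,(1-Q_{-+}f/v)^k\,(1-Q_{+-}f/v)^l=\nu_{u,k,l}F .
\]
So $P_\infty=\nu_{u,k,l}$. Sorting trajectories by type shows that this law determines $(u,k,l)$, so the whole sequence converges.

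Finally, by Lemma \ref{green}(ii), the contribution of any one trajectory to $M_R$ tends to zero if $d\ge2$. If $d=1$, the same holds for its contributions to $(M_R)_{--}$ and $(M_R)_{++}$. This proves the last assertion.
\end{proof}

\subsection{Exchanging two tails}

So far we have used only the law of the bridges. We now use the law \eqref{pair} of the pairing.

\begin{Proposition}[Classification]\label{rankone}
If $d\ge2$, then $\mu$ is a mixture of the $\mu_{\lambda,M}$, $M\in\cM_\lambda$. If $d=1$, it is a mixture of the $\mu_{\lambda,u,j}$. The mixing measure is unique.
\end{Proposition}

\begin{proof}
By Proposition \ref{cox}, almost surely every trajectory has a type in $S\times S$. Take $\Delta=B_1$. Let $A$ be the event that exactly two trajectories meet $\Delta$ and both are split. For a bounded measurable $\Phi\ge0$, put
\[
\mathcal I(\Phi):=E\Bigl[\one_A\sum_{(w,w')}\frac{\Phi\bigl(\theta(w),\eta(w),\theta(w'),\eta(w');\,\omega\setminus\{w,w'\}\bigr)}{K(x_w,y_w)\,K(x_{w'},y_{w'})}\Bigr],
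\]
where the sum is over the two orderings of these trajectories. It is finite because $K$ is bounded below on $\Delta^2$.

Condition on the skeleton. It determines $A$ and $\omega\setminus\{w,w'\}$. Also, $\theta(w)$ depends only on the head and $\eta(w)$ only on the tail. The denominator cancels the numerator of \eqref{pair}. So the conditional expectation is the sum of $\Phi$ over all orderings of the two heads and of the two tails, divided by the permanent. Consequently
\begin{equation}\label{swap}
\mathcal I(\Phi)=\mathcal I(\Phi^*),\qquad \Phi^*(\theta,\eta,\theta',\eta';\cdot):=\Phi(\theta,\eta',\theta',\eta;\cdot).
\end{equation}

We now evaluate both sides by conditioning on $\cG_\infty$. The number $c:=\int_\Delta e^\Delta_\theta(x)\,dx$ is positive, and by symmetry it does not depend on $\theta\in S$. By \eqref{core},
\begin{equation}\label{c2}
\int\frac{\one_{\{w\text{ split}\}}}{K(x_w,y_w)}\,Q_{\theta,\eta}(dw)=c^2 .
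\end{equation}

Let $d\ge2$, and write $M=M(\omega)=M(\omega\setminus\{w,w'\})$. Take $\Phi=\phi(\theta,\eta,\theta',\eta')\,g(M)$. Proposition \ref{cox} and \eqref{c2} give
\[
\mathcal I(\Phi)=c^4\,E\Bigl[g(M)\,e^{-Q_M(\WW_\Delta)}\int\phi\;d(M\otimes M)\Bigr].
\]
Since $g$ is arbitrary, \eqref{swap} shows that $\int\phi\,d(M\otimes M)=\int\phi^*\,d(M\otimes M)$ almost surely. Let $\phi$ run through a countable determining class. Then, almost surely, $M\otimes M$ is invariant under the exchange of $\eta$ and $\eta'$. In particular
\[
M(C\times C')\,M(S\times S)=M(C\times S)\,M(S\times C')\qquad\text{for all Borel }C,C'\subset S .
\]
So $M\in\cM_\lambda$. Together with Proposition \ref{resample}, this gives $\mu=E[\mu_{\lambda,M(\omega)}]$.

Let $d=1$. Let $A_{k,l}$ be the set of configurations with exactly $k$ trajectories of type $(-,+)$ and $l$ of type $(+,-)$. Let $\Phi$ be $g(u)$ times the indicator that $(\theta,\eta,\theta',\eta')=(-,+,+,-)$ and $\omega\setminus\{w,w'\}\in A_{k,l}$. Then $\Phi^*$ selects the types $(-,-)$ and $(+,+)$. Let $b$ be the probability that a trajectory with law $Q_{-+}/v$ avoids $\Delta$. It is positive, because the steps are unbounded, and it is the same for $Q_{+-}/v$. Put $\tilde g(u)=g(u)\exp\{-(u_-Q_{--}+u_+Q_{++})(\WW_\Delta)\}$. Proposition \ref{cox} and \eqref{c2} give
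\begin{align*}
\mathcal I(\Phi)&=c^4b^{k+l}\,v^{-2}(k+1)(l+1)\,E\bigl[\tilde g(u)\,\one_{A_{k+1,l+1}}\bigr],\\
\mathcal I(\Phi^*)&=c^4b^{k+l}\,E\bigl[\tilde g(u)\,u_-u_+\,\one_{A_{k,l}}\bigr].
\end{align*}
Therefore, almost surely,
\[
(k+1)(l+1)\,\mu(A_{k+1,l+1}\,|\,u)=v^2u_-u_+\,\mu(A_{k,l}\,|\,u).
\]
This recursion says that, given $u$ and the flux $j$, the pair $(k,l)$ has law $\beta_{u,j}$. So $\mu$ is a mixture of the $\mu_{\lambda,u,j}$.

For uniqueness, it suffices to show that each measure in our list is carried by the configurations with the corresponding parameters. Let $d\ge2$ and $M_0\in\cM_\lambda$. Since $\mu_{\lambda,M_0}$ is Gibbs, Proposition \ref{cox} applies to it. For measurable $C\subset\WW_{B_R}$, it expresses the Poisson law with mean $Q_{M_0}(C)$ as a mixture of Poisson laws with means $Q_{M(\omega)}(C)$. Comparing means and variances gives $Q_{M(\omega)}(C)=Q_{M_0}(C)$ almost surely. Hence $M(\omega)=M_0$ almost surely. For $d=1$, the same argument applied to the types $(-,-)$ and $(+,+)$ identifies $u(\omega)$, and the flux is a function of $\omega$.
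\end{proof}

Mixtures of Gibbs measures are Gibbs. So Propositions \ref{gibbs} and \ref{rankone} prove parts (b) and (c) of Theorem \ref{t1}.

\subsection{Canonical Gibbs measures}

Gibbs measures at any fugacity are canonical Gibbs, and so is the point mass at the empty configuration. For the converse we use the fixed points of $\sigma$ as a reservoir of particles.

\begin{Proposition}[Equivalence of ensembles]\label{canonical}
Let $\mu$ be canonical Gibbs, and let $\sF$ be the set of fixed points of $\sigma$. The limit
\[
\lambda(\Gamma):=\lim_{R\to\infty}\frac{|\sF\cap B_R|}{p(0,0)\,|B_R|}
\]
exists and is finite almost surely. For almost every value $\lambda$ of this limit, the conditional law of $\Gamma$ is Gibbs at fugacity $\lambda$ if $\lambda>0$, and is carried by the empty configuration if $\lambda=0$.
\end{Proposition}

\begin{proof}
Let $\Gamma^\circ$ be $\Gamma$ without its fixed points. Let $\cH_R$ be generated by $\Gamma^\circ$, $\sF\setminus B_R$ and $|\sF\cap B_R|$. These $\sigma$-algebras decrease. By the canonical equations and (R1), given $\cH_R$ the fixed points in $B_R$ are independent and uniform. So for $f:\R^d\to[0,1]$ supported in $B_R$,
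\[
E\Bigl[\prod_{x\in\sF}(1-f(x))\,\Big|\,\cH_R\Bigr]=\Bigl(1-\frac1{|B_R|}\int f\Bigr)^{|\sF\cap B_R|}.
\]
The left side converges almost surely, and the limit is positive for $f=\frac12\one_{B_1}$. So $\lambda(\Gamma)$ exists and is finite. Moreover, given $\bigcap_R\cH_R$, the set $\sF$ is a Poisson process of intensity $\lambda(\Gamma)p(0,0)$.

The variable $\lambda(\Gamma)$ is a function of $O_\Lambda\Gamma$ for every $\Lambda$. Hence, for almost every $\lambda$, the conditional law given $\lambda(\Gamma)=\lambda$ still satisfies the canonical equations for all $B_R$, $R\in\N$. Under this law $\sF$ is Poisson of intensity $\lambda p(0,0)$ and independent of $\Gamma^\circ$. We work under such a law.

Let $\Lambda=B_R$, and let $n$ be the number of arrows entering $\Lambda$. The law of $\Gamma$ given $O_\Lambda\Gamma$ has the form $\sum_{N\ge n}c_N\cZ_{\Lambda,N}(\cdot|\Gamma)$, where the $c_N$ depend on $O_\Lambda\Gamma$. Consider the event that $\Gamma^\circ$ has $n$ points in $\Lambda$ and $\sF$ has $k$. By (R1), its conditional probability is
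\[
c_{n+k}\,\cZ_{\Lambda,n}(1|\Gamma)\,\frac{(p(0,0)|\Lambda|)^k}{k!},
\]
and $\cZ_{\Lambda,n}(1|\Gamma)>0$. By independence, this probability is also proportional to $(\lambda p(0,0)|\Lambda|)^k/k!$ as a function of $k$. So $c_{n+k}=c_n\lambda^k$ for all $k\ge0$.

If $\lambda>0$, this is the DLR equation in $B_R$ at fugacity $\lambda$. By Propositions \ref{rankone} and \ref{gibbs}, these equations imply those for all $\Lambda$. If $\lambda=0$, every point of $B_R$ is the image of a point outside $B_R$. As this holds for all $R$, there are no arrows.
\end{proof}

The parameters of the extremal measures, including $\lambda$, are measurable functions of $\Gamma$. So part (d) of Theorem \ref{t1} follows, with uniqueness of the mixing measure.

\begin{proof}[Proof of Corollary \ref{c1}]
By \eqref{window}, translation by $-x$ maps $Q_{\theta,\eta}$ to $e^{(\theta+\eta)\cdot x}Q_{\theta,\eta}$. So it fixes $\lambda$, maps $M$ to $e^{(\theta+\eta)\cdot x}M$, and in dimension one maps $(u_\pm,j)$ to $(e^{\pm2mx}u_\pm,j)$. By uniqueness, the mixing measure of a translation-invariant $\mu$ is invariant under these maps.

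Let $d\ge2$. The finite random variable $\int e^{(\theta+\eta)\cdot x}dM$ has the same law for all $x$. Letting $x\to\infty$ along each coordinate half-axis, we see that $M$ is almost surely carried by $\{\theta+\eta=0\}$. A product measure with this property is of the form $s\,\delta_{(-\eta,\eta)}$ with $s\ge0$. The corresponding $\mu_{\lambda,M}$ is translation invariant, with density $\rho(\lambda)+s$ and current $s\eta/2\alpha$.

For $d=1$ the same argument gives $u=0$. The measure $\mu_{\lambda,0,j}$ is translation invariant, with density $\rho(\lambda)+|j|/v$ and current $j$.

In both cases $\lambda=e^{-\alpha v^2}$. If the current $j$ is nonzero, it fixes the direction of the drift, and the density is
\[
\rho=\rho\bigl(e^{-\alpha v^2}\bigr)+\|j\|/v .
\]
The right side is continuous and decreases strictly from $\infty$ to $0$ as $v$ runs over $(0,\infty)$. So $(\rho,j)$ determines exactly one measure. If $j=0$, then either there are no trajectories or $\lambda=1$, and the measure is $\mu_\rho$.
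\end{proof}

\section{The thermodynamic limit}\label{stl}

In this section we prove Theorem \ref{t2} by the method of moments. Fix continuous functions $f_1,\dots,f_n\ge0$ of compact support. We show that their factorial moment under $\mu_{\Lambda,N}$ converges to \eqref{mom}, with $\hat hh=(\rho^*-\rho_c)^+$ and the fugacity of $\mu_{\rho^*}$. This suffices. Indeed, the sum \eqref{mom} has at most $2^nn!$ terms, so under $\mu_{\rho^*}$ the number of arrows in a compact set has an exponential moment, and the moments determine the law.

Write $Z_N=Z_{\Lambda,N}$, with $Z_N=0$ for $N<0$. Let $T$ be the operator on $L^2(\Lambda)$ with kernel $p$. It is positive definite and of trace class, with eigenvalues $1>t_1>t_2\ge\cdots>0$. We have $T^k(x,y)\le p_k(x,y)\le Ck^{-d/2}$. For fixed $k\ge1$, $T^k\to p_k$ locally uniformly and $\Tr T^k/|\Lambda|\to p_k(0,0)$.

Follow each marked arrow through $k_i$ unmarked arrows to the next marked one. With $T^0=\delta$, this gives
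\begin{equation}\label{momN}
\mathfrak m_{\mu_{\Lambda,N}}(f_1,\dots,f_n)=\sum_{\tau\in\cS_n}\sum_{k_1,\dots,k_n\ge0}\frac{Z_{N-n-\sum k_i}}{Z_N}\int_{\Lambda^{2n}}\prod_{i=1}^n(pf_i)(x_i,y_i)\,T^{k_i}(y_i,x_{\tau(i)})\,dx\,dy .
\end{equation}
The cycle decomposition also gives
\begin{equation}\label{gen}
\sum_{N\ge0}Z_Nz^N=\exp\Bigl(\sum_{k\ge1}\frac{z^k}k\Tr T^k\Bigr)=\prod_{i\ge1}\frac1{1-zt_i},\qquad |z|<1/t_1 .
\end{equation}
So $(Z_N)$ is a limit of convolutions of geometric sequences, and is log-concave. That is, $r_N:=Z_{N-1}/Z_N$ is nondecreasing in $N$.

\begin{Lemma}[Effective fugacity]\label{ratio}
If $\rho<\rho_c$, then $r_N\to\lambda$, where $\rho(\lambda)=\rho$. If $\rho\ge\rho_c$, then $\liminf r_N\ge1$.
\end{Lemma}

\begin{proof}
Fix $z\in(0,1)$, and consider the law on the integers proportional to $z^iZ_i$. By \eqref{gen}, its mean is $(\rho(z)+o(1))|\Lambda|$ and its variance is $O(|\Lambda|)$. If $r_N\le z$, its weights are nondecreasing on $[0,N]$. For large $L$ this contradicts the concentration when $\rho(z)<\rho$. If $r_N\ge z$, the weights are nonincreasing on $[N,\infty)$, which contradicts it when $\rho(z)>\rho$.
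\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $\rho<\rho_c$]
Lemma \ref{ratio} applies to $N-s$ for each fixed $s$, so $Z_{N-s}/Z_N\to\lambda^s$. For large $L$, also $Z_{N-s}/Z_N\le r_N^s\le z^s$ for all $s$, with a fixed $z<1$. By dominated convergence, \eqref{momN} tends to \eqref{mom} with $h=0$. The mean number of points of $B$ in cycles of length $k$ is
\begin{equation}\label{cyc}
\frac{Z_{N-k}}{Z_N}\int_BT^k(x,x)\,dx .
\end{equation}
This is at most $Cz^k$, which gives the last assertion of the theorem.
\end{proof}

Now let $d\ge3$. Let $\varphi>0$ be the normalized principal eigenfunction of $T$, and put $J_k:=t_1^{-k}T^k-\varphi\otimes\varphi$ for $k\ge0$.

\begin{Lemma}[Spectral estimates]\label{spectral}
As $L\to\infty$, we have $t_1\to1$, $1-t_2/t_1\ge cL^{-2}$, and $L^{d/2}\varphi\to\psi(0)$ locally uniformly. Moreover $|J_k(x,y)|\le Ck^{-d/2}$ for all $k\ge1$ and $x,y\in\Lambda$, where $c,C>0$ do not depend on $L$.
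\end{Lemma}

\begin{proof}
Let $k_0=\lfloor L^2\rfloor$. The kernel $L^dT^{k_0}(Lx,Ly)$ equals $L^dp_{k_0}(Lx,Ly)$ times the probability that a Brownian bridge from $x$ to $y$, of duration $k_0/L^2$, is in $D$ at the times $i/L^2$. Since $D$ is convex, a bridge that reaches $\partial D$ almost surely leaves $\overline D$. So this kernel converges boundedly to the time-one heat kernel of Brownian motion with variance $1/2\alpha$, killed outside $D$. The same holds when $x$ varies with $L$ and converges to a point of $D$.

The corresponding operators on $L^2(D)$ therefore converge in Hilbert--Schmidt norm. The limit has a simple top eigenvalue, with eigenfunction $\psi$. Hence $t_1^{k_0}$ has a positive limit, $(t_2/t_1)^{k_0}$ has a limit smaller than one, and $L^{d/2}\varphi(L\,\cdot)\to\psi$ in $L^2(D)$. This gives the first two claims. The third follows by passing to the limit, for bounded $z$, in
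\[
L^{d/2}\varphi(z)=t_1^{-k_0}\int_DL^dT^{k_0}(z,Ly)\,L^{d/2}\varphi(Ly)\,dy .
\]

For $k\ge1$ the kernel $J_k$ is positive semidefinite, so it suffices to bound it on the diagonal. For $k\le k_0$ we have $J_k(x,x)\le t_1^{-k_0}p_k(0,0)\le Ck^{-d/2}$. For $k>k_0$, the eigenfunction expansion gives
\[
J_k(x,x)\le(t_2/t_1)^{k-k_0}J_{k_0}(x,x)\le Ce^{-ck/k_0}k_0^{-d/2}\le C'k^{-d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} for $\rho\ge\rho_c$]
Let $Y$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with ratios $t_i/t_1$, $i\ge2$. By \eqref{gen}, $Z_N$ is proportional to $t_1^NP(Y\le N)$. So
\[
w_s:=t_1^s\,\frac{Z_{N-s}}{Z_N}=\frac{P(Y\le N-s)}{P(Y\le N)}\in[0,1]
\]
is nonincreasing in $s$. By Lemma \ref{spectral} and dominated convergence,
\[
\frac{EY}{|\Lambda|}=\sum_{k\ge1}\frac{\Tr J_k}{|\Lambda|}\to\rho_c,\qquad
\operatorname{Var}Y\le\frac{EY}{1-t_2/t_1}=O(L^{d+2})=o(|\Lambda|^2).
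\]
Thus $Y/|\Lambda|\to\rho_c$ in probability.

Lemma \ref{ratio} gives $w_s\to1$ for each fixed $s$. We claim that for $b>0$,
\[
w_{\lfloor b|\Lambda|\rfloor}\to\begin{cases}1,&b<\rho-\rho_c,\\0,&b>\rho-\rho_c.\end{cases}
\]
For $\rho>\rho_c$ this follows from the concentration of $Y$. For $\rho=\rho_c$, log-concavity shows that $w_s$ can only increase when $N$ is replaced by $N+\lfloor b|\Lambda|/2\rfloor$, and then the previous case applies. Consequently, for fixed $s,l\ge0$,
\begin{equation}\label{simplex}
\frac1{|\Lambda|^l}\sum_{k_1,\dots,k_l\ge0}w_{s+k_1+\dots+k_l}\to\frac{(\rho-\rho_c)^l}{l!},
\end{equation}
and the left side is at most $((N+1)/|\Lambda|)^l$.

In \eqref{momN}, write $T^k=t_1^k(J_k+\varphi\otimes\varphi)$ and expand the product. The ratio of partition functions and the powers of $t_1$ combine to $t_1^{-n}w_{n+\sum k_i}$. Let $I$ be the set of indices $i$ at which we take $J_{k_i}$, and let $l=n-|I|$.

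First sum over the $k_i$ with $i\notin I$. Since $|\Lambda|\varphi(x)\varphi(y)\to|D|\psi(0)^2$ locally uniformly, \eqref{simplex} shows that these indices contribute $(\rho^*-\rho_c)^l/l!$ in the limit. Next sum over the $k_i$ with $i\in I$. For fixed $k\ge1$ we have $J_k\to p_k$ locally uniformly, and $J_0-\delta\to0$ likewise. The bound $Ck^{-d/2}$ is summable, so each $i\in I$ contributes $(\delta+K)(y_i,x_{\tau(i)})$, with $K$ taken at $\lambda=1$. Finally, each injection defined on $I$ extends to exactly $l!$ permutations. The limit is therefore \eqref{mom} with $\lambda=1$ and $\hat hh=\rho^*-\rho_c$.

The quantity \eqref{cyc} equals $w_k\int_B(J_k(x,x)+\varphi(x)^2)\,dx$, which is at most $C(k^{-d/2}+|\Lambda|^{-1})$. Summing over the lengths between $k$ and $\varepsilon N$ gives at most $C(k^{1-d/2}+\varepsilon)$. This proves the last assertion.
\end{proof}

\section{Conclusions}

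The DLR equations of the free Bose gas are now solved in every dimension and at every fugacity. The loops always form a loop soup. The only freedom lies in where the infinite trajectories come from and where they go, and exchanging tails makes these two choices independent. At $\lambda=1$ the Martin boundary is a single point, so the only parameter left is the density. Among the extremal translation-invariant solutions, the Gaussian random permutations are those with no current.

We have not treated other jump densities or interacting particles. The Gaussian form of $p$ enters Theorem \ref{t1} mainly through Lemma \ref{green}, so other densities call for the corresponding Green kernel estimates. With an interaction, as in \cite{BDM}, the bridges in Proposition \ref{resample} are no longer independent, and our argument does not apply.

\begin{thebibliography}{99}\small

\bibitem{AFY} I. Armend\'ariz, P. A. Ferrari and S. Yuhjtman, \emph{Gaussian random permutation and the boson point process}, Comm. Math. Phys. \textbf{387} (2021), 1515--1547; arXiv:1906.11120.

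\bibitem{BDM} G. Bellot, D. Dereudre and M. Ma\"ida, \emph{DLR equations for the superstable Bose gas at any temperature and activity}, arXiv:2410.10225.

\bibitem{BU} V. Betz and D. Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, Electron. J. Probab. \textbf{16} (2011), 1173--1192.

\bibitem{BR} M. Biskup and T. Richthammer, \emph{Gibbs measures on permutations over one-dimensional discrete point sets}, Ann. Appl. Probab. \textbf{25} (2015), 898--929.

\bibitem{De} J. Deny, \emph{Sur l'\'equation de convolution $\mu=\mu*\sigma$}, S\'eminaire Brelot--Choquet--Deny \textbf{4} (1959--60), exp. 5.

\bibitem{DD} S. Dereich and L. D\"oring, \emph{Random interlacements via Kuznetsov measures}, arXiv:1501.00649.

\bibitem{DS} M. De Wilde and R. Seiringer, \emph{Arbitrary harmonic functions as Bose--Einstein condensates}, arXiv:2601.22883.

\bibitem{F} R. P. Feynman, \emph{Atomic theory of the $\lambda$ transition in helium}, Phys. Rev. \textbf{91} (1953), 1291--1301.

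\bibitem{G} H.-O. Georgii, \emph{Canonical Gibbs measures}, Lecture Notes in Math. 760, Springer, 1979.

\bibitem{KVZ} W. K\"onig, Q. Vogel and A. Zass, \emph{Off-diagonal long-range order for the free Bose gas via the Feynman--Kac formula}, arXiv:2312.07481.

\bibitem{LaP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.

\bibitem{LP} J. T. Lewis and J. V. Pul\`e, \emph{The equilibrium states of the free boson gas}, Comm. Math. Phys. \textbf{36} (1974), 1--18.

\bibitem{LS} X. Li and A.-S. Sznitman, \emph{A lower bound for disconnection by random interlacements}, Electron. J. Probab. \textbf{19} (2014), no. 17.

\bibitem{L} T. M. Liggett, \emph{Random invariant measures for Markov chains, and independent particle systems}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 297--313.

\bibitem{NS} P. Ney and F. Spitzer, \emph{The Martin boundary for random walk}, Trans. Amer. Math. Soc. \textbf{121} (1966), 116--132.

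\bibitem{NZ} X. X. Nguyen and H. Zessin, \emph{Martin--Dynkin boundary of mixed Poisson processes}, Z. Wahrsch. Verw. Gebiete \textbf{37} (1977), 191--200.

\bibitem{R} M. Rafler, \emph{Gaussian loop- and P\'olya processes: a point process approach}, Ph.D. thesis, Universit\"at Potsdam, 2009.

\bibitem{ST} T. Shirai and Y. Takahashi, \emph{Random point fields associated with certain Fredholm determinants I}, J. Funct. Anal. \textbf{205} (2003), 414--463.

\bibitem{Sun} W. Sun, \emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation}, arXiv:2607.04264.

\bibitem{Suto} A. S\"ut\H{o}, \emph{Percolation transition in the Bose gas}, J. Phys. A \textbf{26} (1993), 4689--4710; part II, J. Phys. A \textbf{35} (2002), 6995--7002.

\bibitem{Szn} A.-S. Sznitman, \emph{Vacant set of random interlacements and percolation}, Ann. of Math. \textbf{171} (2010), 2039--2087.

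\bibitem{TI} H. Tamura and K. R. Ito, \emph{A random point field related to Bose--Einstein condensation}, J. Funct. Anal. \textbf{243} (2007), 207--231.

\bibitem{V} Q. Vogel, \emph{Emergence of interlacements from the finite volume Bose soup}, Stochastic Process. Appl. \textbf{166} (2023), 104227; arXiv:2011.02760.

\bibitem{W} W. Werner, \emph{On the spatial Markov property of soups of unoriented and oriented loops}, arXiv:1508.03696.

\end{thebibliography}

\end{document}
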